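\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\minres}{\textsc{MinResolving}}
\newcommand{\mingeo}{\textsc{MinGeodetic}}
\newcommand{\transenum}{\textsc{Trans-Enum}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\newcommand{\problembox}[3]{\par\medskip
  \begin{tabular}{@{}ll}
  \multicolumn{2}{@{}l}{#1}\\
  \textbf{Input:} & #2\\
  \textbf{Output:} & #3
  \end{tabular}\par\medskip}

\title{Enumerating minimal resolving and geodetic sets:\\
a short proof of the equivalence with hypergraph dualization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergougnoux, Defrain, and Mc~Inerney proved that listing the minimal resolving
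sets of a graph and listing the minimal geodetic sets of a split graph are both
equivalent to listing the minimal transversals of a hypergraph (\transenum{}).
We give a shorter proof. Its main step is a reduction from \transenum{} to a
graph whose resolving sets can be read from three identities. Each minimal
transversal corresponds to exactly one minimal resolving set of this graph,
whereas the original reduction creates polynomially many copies of it. No
duplicates have to be removed, and so polynomial delay is now preserved together
with polynomial space. A variant of the construction yields $P_6$-free graphs.

\medskip\noindent\textbf{Keywords:} algorithmic enumeration, hypergraph
dualization, resolving sets, geodetic sets.

\smallskip\noindent\textbf{MSC codes:} 05C30, 05C12.
\end{abstract}

\section{Introduction}

Many problems of metric graph theory ask for a few vertices from which a whole
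graph can be monitored through its shortest paths. Two classical examples are
\textsc{Metric Dimension}~\cite{Sla75,HM76} and \textsc{Geodetic
Set}~\cite{HLT93}. The first asks for a smallest \emph{resolving set}, that is,
a set $S$ of vertices such that no two vertices have the same distances to all
members of $S$. The second asks for a smallest \emph{geodetic set}, that is, a
set $S$ such that the shortest paths between members of $S$ visit every vertex.
Both problems are \textsf{NP}-hard, and their parameterized complexity has
received much attention; see, e.g.,~\cite{GRRW20,GKMST23,FGK24}.

Bergougnoux, Defrain, and Mc~Inerney~\cite{BDM24} introduced the corresponding
enumeration problems. Here and below, minimality is with respect to inclusion.

\problembox{Minimal Resolving Sets Enumeration (\minres{})}
{A graph $G$.}{All minimal resolving sets of $G$.}
\problembox{Minimal Geodetic Sets Enumeration (\mingeo{})}
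{A graph $G$.}{All minimal geodetic sets of $G$.}

They compared these problems with \transenum{}, or hypergraph dualization, in
which one lists the minimal transversals of a hypergraph~\cite{EG95}. Fredman
and Khachiyan~\cite{FK96} solved \transenum{} in incremental quasi-polynomial
time, and a recent preprint of Kobayashi, Kurita, and Wasa~\cite{KKW26} rules
out total-polynomial time under the Exponential Time Hypothesis. Bounds of both
kinds pass to every equivalent problem. Kant\'e, Limouzy, Mary, and
Nourine~\cite{KLMN14} showed that listing minimal dominating sets is such a
problem, and the main result of~\cite{BDM24} supplies two more. We reprove it in
the following form.

\begin{theorem}\label{thm:main}
Consider the three problems \transenum{}, \minres{}, and \mingeo{} on split
graphs. If one of them has a total-polynomial-time, an
incremental-polynomial-time, or a polynomial-delay algorithm, then the other two
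have algorithms of the same kind. If the given algorithm uses polynomial space,
then so do the other two.
\end{theorem}

The preservation of polynomial space along with polynomial delay is new for the
reduction from \transenum{} to \minres{}. This reduction is the hard part of the
theorem. In~\cite{BDM24}, which has the only earlier proof that we know of, it
uses two binary coding gadgets and five lemmas, one of which is a case analysis
over all types of pairs of vertices. For a hypergraph with $n$ vertices and $m$
edges, it produces every minimal transversal $4nm$ times. The algorithm must
therefore remember its past outputs and release new ones through a queue, which
may take exponential space.

Our proof removes both the case analysis and the duplicates. A single system of
labels identifies the vertices up to groups of size at most three, and it also
identifies the vertices of the coding gadget itself. All pairs from different
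groups are then handled at once. The graph is the symmetric difference of a graph
that carries the labels and a graph that carries the hypergraph, so the three
remaining types of pairs are read from the latter. As for the duplicates, they
arise because a resolving set must contain one of two twins but may choose which
one. We add a third vertex to each pair of twins in the gadget, and it forces
\emph{both} twins into every solution that encodes a transversal.

Several ingredients come from earlier work. Gutin, Ramanujan, Reidl, and
Wahlstr\"om~\cite{GRRW20} already represent a hyperedge by a pair of vertices to
be distinguished, and identify the other vertices by binary codes; see
also~\cite{GKMST23,FGK24}. From~\cite{BDM24} we take the use of logarithmically
many pairs of twins to keep the number of solutions small, and the idea of
placing the two vertices of each hyperedge in two different cliques. Reductions
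that discard polynomially many extra solutions appear in~\cite{KLMN14}. For
geodetic sets, our graph is that of~\cite{BDM24} with one more vertex, which
makes their preprocessing unnecessary. In that part we claim only a shorter
verification of the two directions. No result of these papers is used in our
proofs.

\section{Preliminaries}\label{sec:prelims}

We write $[k]:=\{1,\dots,k\}$, and $\sd$ for symmetric difference. An
enumeration algorithm must output each solution exactly once. It runs in
\emph{total-polynomial time} if its running time is polynomial in the sizes of
the input and the output. It runs in \emph{incremental-polynomial time} if its
$i$th output comes within time polynomial in $i$ and the input size. It has
\emph{polynomial delay} if the wait for each next output is polynomial in the
input size. In the last two definitions, halting counts as a final output. We
say that $\Pi$ \emph{reduces} to $\Pi'$ if every algorithm of one of these three
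kinds for $\Pi'$ yields one of the same kind for $\Pi$, which uses polynomial
space whenever the former does. This relation is transitive.

A \emph{transversal} of a hypergraph $\h$ is a set of vertices that meets all
its edges, and $Tr(\h)$ is the family of minimal transversals. In reductions
from \transenum{}, the input $\h$ has a vertex set $V$ of size $n$ and edges
$E_1,\dots,E_m$. We assume $m\geq 1$, since otherwise $Tr(\h)=\{\emptyset\}$.
Thus, transversals are non-empty.

Graphs are finite and simple, and $N(x)$ and $N[x]$ are the open and closed
neighborhoods of~$x$. Two vertices are \emph{twins} if every other vertex is
adjacent to both or to neither. A vertex is \emph{universal} if it is adjacent
to all the others. A graph is \emph{split} if its vertices can be partitioned
into a clique and an independent set, and \emph{$P_t$-free} if it has no induced
path on $t$ vertices.

For distinct vertices $x,y$, let $D(x,y):=\{z:\dist(z,x)\neq\dist(z,y)\}$. A set
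is resolving if and only if it meets every $D(x,y)$. In a graph with a universal
vertex, distinct vertices are at distance $1$ or $2$, and so
\begin{equation}\label{eq:D}
D(x,y)=\{x,y\}\cup\bigl(N(x)\sd N(y)\bigr).
\end{equation}
A set $S$ \emph{covers} a vertex that belongs to $S$ or lies on a shortest path
between two vertices of $S$. It is geodetic if and only if it covers every
vertex.

All our reductions from \transenum{} end with the following standard step.

\begin{lemma}\label{lem:discard}
Let $\Pi$ be \minres{} or \mingeo{}, possibly restricted to a class of graphs.
Suppose that from $\h$ we can compute in polynomial time an instance $G$ of
$\Pi$ with $V\subseteq V(G)$, and a set $M\subseteq V(G)\setminus V$, with two
properties. The solutions included in $M\cup V$ are exactly the sets $M\cup T$
with $T\in Tr(\h)$, and the number $q$ of other solutions is polynomial in the
size of $\h$. Then \transenum{} reduces to $\Pi$.
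\end{lemma}

\begin{proof}
Run the algorithm for $\Pi$ on $G$. When it outputs $S$, print $S\cap V$ if
$S\subseteq M\cup V$, and ignore $S$ otherwise. Each minimal transversal is
printed once, and no past output is stored. Only $q$ outputs are ignored in the
whole run. Hence, the $i$th print comes no later than the $(i+q)$th output, and
the delay grows by a factor of at most $q+1$, up to a polynomial overhead.
\end{proof}

\section{Resolving sets}\label{sec:res}

This section contains the two reductions between \minres{} and \transenum{}. The
first is the usual view of resolving sets as a covering
problem~\cite{KRR96,BDM24}. The sets $D(x,y)$ can be computed in polynomial
time, and they form a hypergraph whose transversals are the resolving sets. This
gives the following.

\begin{theorem}\label{thm:res-to-tr}
\minres{} reduces to \transenum{}.
\end{theorem}

For the converse, we build a graph $G$ from $\h$. Let $k\geq 2$ be the least
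integer with $2^k>n+m+k$, so that $2^k=O(n+m)$. The vertices of $G$ come in
\emph{groups}:
\begin{itemize}
\item a singleton $\{v\}$ for each $v\in V$, and one more singleton $\{u\}$;
\item a pair $\{e_j,e'_j\}$ for each $j\in[m]$;
\item a triple $A_i:=\{a_i,b_i,c_i\}$ for each $i\in[k]$.
\end{itemize}
There are at most $2^k$ groups. Label them by distinct subsets of $[k]$, giving
$\{i\}$ to $A_i$ and $[k]$ to $\{u\}$, and let $\ell(x)$ be the label of the
group of $x$. Put
\[
W:=\{a_1,b_1,\dots,a_k,b_k\},\qquad
R:=\{e_1,\dots,e_m,c_1,\dots,c_k\},\qquad
H':=\{e'_1,\dots,e'_m\}.
\]
We define two graphs on these vertices; see Figure~\ref{fig:F}.
\begin{itemize}
\item In $L$, each vertex $x$ is joined to $u$ and to the vertices of $A_i$ for
every $i\in\ell(x)$, loops being omitted.
\item In $F$, the sets $R$ and $H'$ are cliques, and each $e_j$ is joined to the
vertices of $E_j$.
\end{itemize}
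Neither graph has other edges. The graph $G$ is given by $E(G):=E(L)\sd E(F)$.
All that we need to know about $L$ is the following, which is immediate from its
definition:
\begin{equation}\label{eq:L}
\begin{gathered}
\text{in $L$, the vertex $u$ is universal, any two vertices of a group are twins,}\\
\text{and } N_L[a_i]=N_L[b_i]=\{x: i\in\ell(x)\}\text{ for every $i$.}
\end{gathered}
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=0pt,
                    minimum size=6.5mm,font=\small}]
\fill[black!12,rounded corners] (-0.9,-0.5) rectangle (10.4,0.5);
\fill[black!12,rounded corners] (-0.9,-1.9) rectangle (2.3,-0.9);
\node at (-1.3,0) {$R$};
\node at (-1.3,-1.4) {$H'$};
\foreach \j/\x in {1/0,2/1.4}{
  \node[vx] (e\j) at (\x,0) {$e_{\j}$};
  \node[vx] at (\x,-1.4) {$e'_{\j}$};
  \draw[dashed,rounded corners] (\x-0.5,-2.05) rectangle (\x+0.5,0.65);}
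\foreach \i/\x in {1/3.6,2/5.5,3/7.4,4/9.3}{
  \node[vx] at (\x,0) {$c_{\i}$};
  \node[vx] at (\x-0.4,-1.4) {$a_{\i}$};
  \node[vx] at (\x+0.4,-1.4) {$b_{\i}$};
  \draw[dashed,rounded corners] (\x-0.85,-2.05) rectangle (\x+0.85,0.65);}
\foreach \i/\x in {1/-0.7,2/0.7,3/2.1}{
  \node[vx] (v\i) at (\x,1.6) {$v_{\i}$};}
\node[vx] at (6.45,1.6) {$u$};
\draw (v1)--(e1)--(v2)--(e2)--(v3);
\end{tikzpicture}
\caption{The graph $F$ for $E_1=\{v_1,v_2\}$ and $E_2=\{v_2,v_3\}$. The two
shaded sets are cliques. The dashed boxes are the groups with more than one
vertex; each consists of twins of $L$.}
\label{fig:F}
\end{figure}

\begin{lemma}\label{lem:res}
A set of vertices is a resolving set of $G$ if and only if it meets each of the
sets
\[
\text{\rm(a)}\ \ \{a_i,b_i\}\ \ (i\in[k]),\qquad
\text{\rm(b)}\ \ \{w\}\cup R\ \ (w\in W),\qquad
\text{\rm(c)}\ \ E_j\cup H'\cup R\ \ (j\in[m]).
\]
\end{lemma}

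\begin{proof}
The vertices of $W\cup\{u\}$ are isolated in $F$, so they have the same
neighbors in $G$ as in $L$. In particular, $u$ is universal in $G$
and~\eqref{eq:D} applies.

Two vertices $x,y$ of the same group are twins in $L$, and so
$D(x,y)=\{x,y\}\cup(N_F(x)\sd N_F(y))$. For $w\in\{a_i,b_i\}$, this reads
\[
D(a_i,b_i)=\{a_i,b_i\},\qquad
D(w,c_i)=\{w\}\cup R,\qquad
D(e_j,e'_j)=E_j\cup H'\cup R,
\]
and these are the sets of the statement.

If $x$ and $y$ lie in different groups, then some $i$ belongs to just one of
their labels, say to $\ell(x)$. By~\eqref{eq:L}, both $a_i$ and $b_i$ are at
distance at most $1$ from $x$ and at distance $2$ from $y$. Thus, $D(x,y)$
includes $\{a_i,b_i\}$ and imposes no further condition.
\end{proof}

Let $\Z$ be the family of the $2^k$ subsets of $W$ that contain exactly one of
$a_i,b_i$ for each $i$.

\begin{lemma}\label{lem:minres}
The minimal resolving sets of $G$ are exactly the sets
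\[
Z\cup\{r\}\ \ (Z\in\Z,\ r\in R),\qquad
W\cup\{e'\}\ \ (e'\in H'),\qquad
W\cup T\ \ (T\in Tr(\h)).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res}, a set that meets $R$ is resolving if and only if it
includes some $Z\in\Z$. A set that avoids $R$ is resolving if and only if it
includes $W$ and either meets $H'$ or includes a transversal of $\h$. So the
resolving sets are the supersets of the listed sets. No listed set includes
another. Indeed, those of the first kind meet $R$ and do not include $W$, the
others avoid $R$ and include $W$, and every $T$ is a non-empty subset of $V$.
\end{proof}

\begin{theorem}\label{thm:tr-to-res}
\transenum{} reduces to \minres{}.
\end{theorem}

\begin{proof}
The graph $G$ is built in polynomial time. By Lemma~\ref{lem:minres}, we can
apply Lemma~\ref{lem:discard} with $M=W$ and $q=2^k(m+k)+m=O((n+m)^2)$.
\end{proof}

\section{Geodetic sets}\label{sec:geo}

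We turn to \mingeo{} on split graphs, beginning with the reduction from
\transenum{}. Let $U:=\{u_1,\dots,u_m\}$, and let $G$ be the split graph with
clique $K:=V\cup U\cup\{u\}$ and independent set $I:=\{e_1,\dots,e_m,s,t\}$ in
which
\[
N(e_j)=(V\setminus E_j)\cup\{u_j,u\}\quad(j\in[m]),\qquad
N(s)=N(t)=V\cup\{u\}.
\]

\begin{lemma}\label{lem:geo}
A set $S$ is a geodetic set of $G$ if and only if it includes $I$ and meets
$E_j\cup U$ for every $j\in[m]$.
\end{lemma}

\begin{proof}
As $u$ is universal, a vertex outside $S$ is covered if and only if it has two
non-adjacent neighbors in $S$. The neighborhood of a vertex of $I$ is a clique,
so every geodetic set includes $I$. Assume now that $I\subseteq S$. Then $s$ and
$t$ cover $V\cup\{u\}$. The only neighbor of $u_j$ outside $K$ is $e_j$. Hence,
$u_j$ is covered if and only if $S$ meets
$\{u_j\}\cup(K\setminus N(e_j))=E_j\cup U$.
\end{proof}

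\begin{theorem}\label{thm:tr-to-geo}
\transenum{} reduces to \mingeo{} on split graphs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:geo}, the minimal geodetic sets are the sets $I\cup\{u_j\}$
with $j\in[m]$ and the sets $I\cup T$ with $T\in Tr(\h)$. Apply
Lemma~\ref{lem:discard} with $M=I$ and $q=m$.
\end{proof}

For the converse, the point is that in a split graph one end of every useful
shortest path is already forced into the solution.

\begin{theorem}\label{thm:geo-to-tr}
\mingeo{} on split graphs reduces to \transenum{}.
\end{theorem}

\begin{proof}
Given a split graph, compute in polynomial time a partition into a clique $K$
and an independent set $I$~\cite{HS81}. For $v\in K$, compute
\[
X_v:=\{v\}\cup\{y : v\text{ lies on a shortest $x$--$y$ path for some }x\in I\}.
\]
A vertex of $I$ is never interior to a shortest path, as its neighborhood is a
clique. So every geodetic set includes $I$. A shortest path with an interior
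vertex has non-adjacent ends, and so it has an end in $I$. Hence, a set
$S\supseteq I$ covers $v\in K$ if and only if it meets $X_v$. The geodetic sets
are therefore the transversals of the hypergraph with edges $\{x\}$ for $x\in I$
and $X_v$ for $v\in K$.
\end{proof}

Theorems~\ref{thm:res-to-tr}, \ref{thm:tr-to-res}, \ref{thm:tr-to-geo},
and~\ref{thm:geo-to-tr} together prove Theorem~\ref{thm:main}.

\section{Graphs with no long induced paths}\label{sec:paths}

This section is not needed for Theorem~\ref{thm:main}. It is remarked
in~\cite[Section~5]{BDM24} that the hardness results hold for $P_5$-free graphs
in the case of \mingeo{}, and for $P_6$-free graphs in the case of \minres{}.
The first remark follows from Theorem~\ref{thm:tr-to-geo}, since split graphs
are $P_5$-free. The second needs an argument, because the graph built in the
cited version is not $P_6$-free: in the notation used there,
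$w_1e_1e_2w_2e'_2e'_4w_3$ is an induced path. We prove it with a variant of our
construction.

Keep $k$, the groups, and $\ell$ from Section~\ref{sec:res}. For each $i\in[k]$,
add a group $A_{k+i}=\{a_{k+i},b_{k+i},c_{k+i}\}$ on which $\ell$ takes the
value $\{i\}$. Define $W$, $R$, $\Z$, and $F$ as before, now with $2k$ triples.
Put
\[
X:=\{e_1,\dots,e_m\}\cup H'\cup A_1\cup\dots\cup A_k,\qquad
Y:=V\cup A_{k+1}\cup\dots\cup A_{2k}.
\]
In the graph $L^*$, the sets $X\cup\{u\}$ and $Y\cup\{u\}$ are cliques. In
addition, each $x\in X$ is joined to all of $A_{k+i}$ for $i\in\ell(x)$, and
each $y\in Y$ is joined to all of $A_i$ for $i\in\ell(y)$. Then $L^*$
satisfies~\eqref{eq:L} for the labels
\[
\ell^*(x):=[k]\cup(k+\ell(x)),\qquad
\ell^*(y):=\ell(y)\cup(k+[k]),\qquad
\ell^*(u):=[2k],
\]
where $x\in X$, $y\in Y$, and $k+J:=\{k+i:i\in J\}$. Distinct groups get
distinct labels, since $\ell$ separates the groups within $X$ and within $Y$,
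and never takes the value $[k]$ on $X\cup Y$. Finally, let $F^*$ be $F$ without
the edges inside $C:=\{c_{k+1},\dots,c_{2k}\}$, and define $G^*$ by
$E(G^*):=E(L^*)\sd E(F^*)$.

\begin{lemma}\label{lem:P6}
The graph $G^*$ is $P_6$-free.
\end{lemma}

\begin{proof}
As $F^*$ has no edge inside $Y\cup\{u\}$, this set is a clique of $G^*$. As
$F^*[X]$ is a disjoint union of cliques, $G^*[X]$ is complete multipartite. An
induced $P_6$ has at most two vertices in the clique. Its other vertices, at
least four, lie in $X$ and form at most two subpaths. Three of them then induce
an edge plus an isolated vertex, which is impossible in a complete multipartite
graph.
\end{proof}

\begin{theorem}
\transenum{} reduces to \minres{} on $P_6$-free graphs.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:res} applies to $G^*$, with $2k$ triples and one
change: for $i>k$ and $w\in\{a_i,b_i\}$, the set of type (b) becomes
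$D(w,c_i)=\{w,c_i\}\cup(R\setminus C)$. This change only concerns vertices of
$C$. Hence, the minimal resolving sets that avoid $C$ are the sets listed in
Lemma~\ref{lem:minres} that avoid $C$.

Let $S$ be a minimal resolving set that meets $C$. It contains no $e_j$, as it
would otherwise properly include a resolving set $Z\cup\{e_j\}$. So $S$ meets
the sets of types (a) and (b) inside the triples, and it meets those of type (c)
inside $C$. By minimality, $S$ is included in the union of the triples. There
are at most $2^{6k}=O((n+m)^6)$ such sets. We conclude by Lemma~\ref{lem:P6},
and by Lemma~\ref{lem:discard} with $M=W$.
\end{proof}

\section{Perspectives for further research}

The reduction of Section~\ref{sec:res} is one-to-one apart from $O((n+m)^2)$
extra solutions. Some extra solutions are unavoidable whenever the set $M$ of
Lemma~\ref{lem:discard} is non-empty. Indeed, $V(G)\setminus\{x\}$ is resolving
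for every vertex $x$, so no vertex lies in all minimal resolving sets.

We leave open the questions raised in~\cite{BDM24} on \minres{} in $P_5$-free,
split, and co-bipartite graphs, and on \mingeo{} in general graphs.
Lemma~\ref{lem:res} uses $L$ only through~\eqref{eq:L}, and this freedom may
help in reaching other graph classes.

\end{document}
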